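\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Ui}{\mathbf{U}^\imath}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\clM}{\mathcal{M}}
\newcommand{\clO}{\mathcal{O}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clT}{\mathcal{T}}
\newcommand{\vs}{\varsigma}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}

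\title{Classification of quantum symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37; Secondary 14M27, 46L67}

\begin{document}

\begin{abstract}
For every $q$ that is not a root of unity, we classify the $U_q(\g)$-module algebras without zero divisors which decompose like the coordinate ring of a symmetric space. Up to a cocycle twist, they all come from $\imath$quantum groups, whose parameters are allowed to vanish. As an application, for a symmetric pair $(\g,\frk)$ with $\frk$ semisimple and every positive $q\neq1$, the module category defined by the cyclotomic Knizhnik--Zamolodchikov equation is unitarily equivalent to that of the $\imath$quantum group.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines all quantizations of a symmetric space at a fixed value of $q$. We do not assume that the quantization embeds into the quantum group, or that it belongs to a family with a classical limit.

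Let $G$ be a simply connected complex semisimple group with Lie algebra $\g$, let $\theta$ be an involution of $G$, and set $\frk=\g^\theta$. By the Cartan--Helgason theorem,
\[
\C[G/G^\theta]\simeq\bigoplus_{\eta\in\Gamma}V(\eta)
\]
for an explicit monoid $\Gamma$ of dominant weights. The same formula defines a module over the quantum group $\U=U_q(\g)$. The problem is to find all the ways of making it into a $\U$-module algebra without zero divisors.

Podle\'s \cite{Po} treated the two-sphere and found a one-parameter family. In general, examples come from the $\imath$quantum groups $\Ui_{\vs,\kappa}\subset\U$ of Letzter \cite{Le99} and Kolb \cite{Ko}: one takes an algebra $A_{\vs,\kappa}$ of $\Ui_{\vs,\kappa}$-invariant matrix coefficients. Several uniqueness theorems are known. Letzter characterized her algebras, for an indeterminate $q$, among the coideal subalgebras that specialize to $U(\frk)$. De Commer, Neshveyev, Tuset and Yamashita \cite{DNTY23} classified quantizations of compact symmetric spaces over formal power series. For numerical $q$, De Commer and Yamashita \cite{DY15} classified the homogeneous spaces of quantum $SU(2)$. Neshveyev and Tuset \cite{NT12} computed the autoequivalences of the category of $\U$-modules, a problem closely related to the pairs of diagonal type. To our knowledge, the problem has remained open for general symmetric pairs.

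Our answer is Theorem \ref{main}. Every solution is a twist of some $A_{\vs,\kappa}$ by a $2$-cocycle on a quotient of $\Z\Gamma$, provided that the $\vs_i$ are allowed to vanish. We also determine when two solutions are isomorphic. For example, suppose that $\frk$ is semisimple and that the algebra has no nontrivial $\U$-stable ideal. Then it is Letzter's quantum symmetric space, up to finitely many twists.

The method comes from Watanabe's work \cite{Wa} on $\imath$crystals. He studies a projective system $V(\lambda+\nu+\tau(\nu))\to V(\lambda)$ of $\Ui$-modules, introduced by Bao and Wang \cite{BW}, by reducing it to maps onto a one-dimensional $\Ui$-module. Such a map is controlled by the highest weight vector, which splits off in the crystal limit. We use this idea in the opposite direction, starting from an algebra $A$ with no $\imath$quantum group in sight. Multiplication by the highest weight vectors of $A$ gives an inductive system. In its limit, the highest weight vectors split off as a joint eigenspace, and the projection $\phi$ onto them is an algebra homomorphism. The maps $\phi\circ F_i$ are skew derivations. We compute all such derivations, and the resulting linear relations are those imposed by the generators of an $\imath$quantum group. No crystals are needed, because the limit in the highest weight takes the place of the limit $q\to\infty$.

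This part of the argument applies to every multiplicity-free module algebra without zero divisors. It shows that such an algebra is determined by its highest weight vectors and finitely many constants (Corollary \ref{determined}). This is a quantum counterpart of the uniqueness questions for spherical varieties studied in \cite{AB,Lo}.

For $q>0$, there is a second construction of a quantum symmetric space, by the cyclotomic Knizhnik--Zamolodchikov (KZ) equation. It was conjectured in \cite{DNTY19} to agree with the one by $\imath$quantum groups. The conjecture was proved there in rank one, and a formal version was proved in \cite{DNTY23}. We show that the KZ algebra is isomorphic to some $A_{\vs,\kappa}$ for every positive $q\ne1$. When $\frk$ is semisimple, this gives a unitary equivalence of module categories (Theorem \ref{KZ}). We do not prove the whole conjecture: we do not compare the ribbon twists, treat the third category of \cite{DNTY19}, or compute the parameter in the Hermitian case.

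Section \ref{sec:sph} introduces spherical algebras, and Section \ref{sec:qsp} recalls $\imath$quantum groups. The map $\phi$ and its derivations are studied in Section \ref{sec:limit}. Section \ref{sec:class} contains the classification and its consequences. Two longer proofs are postponed to Section \ref{sec:proofs}.

\subsection*{Notation}
\begin{itemize}
\item $\alpha_i,\varpi_i$ ($i\in I$): the simple roots and the fundamental weights.
\item $X\supset Q$: the weight and root lattices. $X^+$ is the set of dominant weights, $Q^+=\sum_i\N\alpha_i$, and $\lambda\le\mu$ means $\mu-\lambda\in Q^+$.
\item $(\cdot,\cdot)$: the invariant form for which short roots have square length $2$.
\item $q$: a nonzero complex number which is not a root of unity.
\end{itemize}

\section{Quantum groups and spherical algebras}\label{sec:sph}

\subsection{Quantum groups}
Let $\U$ be the quantum group over $\C$ with generators $E_i,F_i$ ($i\in I$) and $K_\beta$ ($\beta\in Q$). With $K_i:=K_{\alpha_i}$, the comultiplication is
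\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad \Delta(F_i)=1\otimes F_i+F_i\otimes K_i^{-1},\quad \Delta(K_\beta)=K_\beta\otimes K_\beta .
\]
We write $\epsilon$ for the counit and $S$ for the antipode. Let $\U^+_\beta$ (resp., $\U^-_\beta$) be the span of the monomials in the $E_i$ (resp., $F_i$) of weight $\beta$ (resp., $-\beta$).

All $\U$-modules are direct sums of the simple modules $V(\eta)$, $\eta\in X^+$, and $K_\beta$ acts on the weight $\mu$ by $q^{(\beta,\mu)}$. Let $v_\eta\in V(\eta)$ be a highest weight vector. A vector of weight $\eta-\beta$ in a copy of $V(\eta)$ is said to have \emph{depth} $\beta$. A vector of depth $\beta$ that is killed by $\U^+_\beta$ is zero.

Let $\clO\subset\U^*$ be the algebra of matrix coefficients. It has no zero divisors \cite[9.1.9]{Jo}, and it is a $\U$-module algebra via $(uf)(u')=f(u'u)$.

\subsection{Spherical algebras}
\begin{defi}
A \emph{spherical algebra} is a unital $\U$-module algebra $A$ such that
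\begin{enumerate}
\item $A=\bigoplus_{\eta\in\Gamma}A_\eta$ with $A_\eta\simeq V(\eta)$, for a subset $\Gamma\subset X^+$;
\item the highest weight vectors $p_\eta\in A_\eta$ satisfy $p_\eta p_\nu\ne0$ for all $\eta,\nu\in\Gamma$.
\end{enumerate}
\end{defi}

The second condition holds if $A$ has no zero divisors. The set $\Gamma$ is a monoid, called the \emph{weight monoid}. We put $\Lambda:=\Z\Gamma$ and write $A(\mu)$ for the weight spaces. The $p_\eta$ span a subalgebra $R$, and
\[
p_\nu p_\eta=\omega(\nu,\eta)\,p_\eta p_\nu
\]
for an alternating bicharacter $\omega$ of $\Lambda$. We call $A$ \emph{untwisted} if $\omega=1$.

Inverting all the $p_\eta$ in $R$, we obtain a quantum torus $\clT=\bigoplus_{\mu\in\Lambda}\clT(\mu)$. Each $\clT(\mu)$ is spanned by one unit. We set $\clT(\mu):=0$ for $\mu\in X\setminus\Lambda$.

The next observation is used repeatedly, and it has no analogue at $q=1$.

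\begin{lem}\label{key}
If $\gamma\in\Lambda\cap Q$ and $\omega(\gamma,\nu)=q^{(\gamma,\nu)}$ for all $\nu\in\Gamma$, then $\gamma=0$.
\end{lem}
\begin{proof}
The identity extends to all $\nu\in\Lambda$. For $\nu=\gamma$ it gives $q^{(\gamma,\gamma)}=1$.
\end{proof}

The product of vectors of depths $\beta$ and $\beta'$ is a sum of vectors of depth $\le\beta+\beta'$.

\begin{lem}\label{comm}
Let $0\ne x\in A_\eta$ have depth $\beta$, and let $\nu\in\Gamma$. Modulo vectors of depth $<\beta$, the product $p_\nu x$ is a nonzero vector of depth $\beta$ in $A_{\eta+\nu}$, and
\[
p_\nu x\equiv q^{(\beta,\nu)}\omega(\nu,\eta)\,xp_\nu .
\]
\end{lem}
\begin{proof}
Let $u\in\U^+_\beta$. Then $u$ kills the vectors of depth $<\beta$, and $ux\in\C p_\eta$. Moreover, $u(xp_\nu)=(ux)p_\nu$ and $u(p_\nu x)=q^{(\beta,\nu)}p_\nu(ux)$. Both assertions follow.
\end{proof}

Set $I_\bullet:=\{k\in I\mid(\alpha_k,\Gamma)=0\}$ and $I_\circ:=I\setminus I_\bullet$. Let $Q_\bullet\supset Q_\bullet^+$ and $\U_\bullet\supset\U_\bullet^\pm$ be attached to the subdiagram $I_\bullet$. Then $\Lambda\cap Q_\bullet=0$, and $\U_\bullet$ acts trivially on $R$.

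\begin{lem}\label{levelone}
\ \begin{enumerate}
\item No nonzero vector of $A$ has depth in $Q_\bullet^+\setminus\{0\}$.
\item Let $j\in I_\circ$ and $\beta\in\alpha_j+Q_\bullet^+$. The space of vectors of depth $\beta$ in $A_\eta$ is zero if $(\alpha_j,\eta)=0$, and has the same dimension for all other $\eta\in\Gamma$. Every linear form on it sends $x$ to the coefficient of $p_\eta$ in $E_jux$, for some $u\in\U_\bullet^+$ of weight $\beta-\alpha_j$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion is clear. The space in (2) is a weight space of $\U_\bullet^-F_jp_\eta$. If $(\alpha_j,\eta)\neq0$, this is the simple $\U_\bullet$-module whose highest weight is the restriction of $-\alpha_j$. Every linear form on the space is given by an element of $\U^+_\beta$. By (1), only the monomials beginning with $E_j$ contribute.
\end{proof}

\section{$\imath$Quantum groups and quantum symmetric spaces}\label{sec:qsp}

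\subsection{Satake diagrams}\label{satake}
Let $(I_\bullet,\tau)$ be the Satake diagram of $(\g,\frk)$, and let $w_\bullet$ be the longest element of the Weyl group of $I_\bullet$. The involution acts on $X$ by $\theta=-w_\bullet\tau$. Set
\[
\Lambda:=(1-\theta)X,\qquad\Gamma:=\Lambda\cap X^+,\qquad\gamma_i:=\alpha_i-\theta\alpha_i\quad(i\in I_\circ=I\setminus I_\bullet).
\]
We use the following standard facts; see \cite[Chapter V, \S4]{He} and \cite{Su}.
\begin{enumerate}
\item[(S1)] The involution $\theta$ fixes $Q_\bullet$. The elements of $\Lambda$ are orthogonal to $Q_\bullet$ and fixed by $\tau$, and $\varpi_j+\varpi_{\tau(j)}\in\Gamma$ for $j\in I_\circ$.
\item[(S2)] We have $\gamma_i=\gamma_{\tau(i)}\in\alpha_i+\alpha_{\tau(i)}+Q_\bullet^+$. The distinct $\gamma_i$ form a basis of a subgroup of finite index in $\Lambda$.
\item[(S3)] We have $2(\lambda,\gamma_i)/(\gamma_i,\gamma_i)\in\Z$ for all $\lambda\in\Lambda$.
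\item[(S4)] A weight $\lambda$ lies in $\Lambda$ if and only if $\theta\lambda=-\lambda$ and $2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$ is even for every $i$ with $\theta\alpha_i=-\alpha_i$.
\item[(S5)] The space $V(\eta)^{\frk}$ of the classical module has dimension $1$ for $\eta\in\Gamma$, and is zero otherwise.
\end{enumerate}
By (S1), the symbols $\Lambda$ and $I_\bullet$ agree with those attached to $\Gamma$ in Section \ref{sec:sph}.

\subsection{The algebras $A_{\vs,\kappa}$}
Let $\ad(u)(y):=\sum u_{(1)}yS(u_{(2)})$. For $j\in I_\circ$, the space $\ad(\U_\bullet)(E_j)$ is a finite-dimensional simple $\U_\bullet$-module with lowest weight vector $E_j$. Its highest weight is $w_\bullet\alpha_j$, and its highest weight space is spanned by $\Et_j:=T_{w_\bullet}(E_j)$, where $T_{w_\bullet}$ is Lusztig's automorphism \cite[Section 3]{Ko}.

Let $\clP$ be the vector space of pairs $(\vs,\kappa)\in\C^{I_\circ}\times\C^{I_\circ}$ such that
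\[
\vs_i=\vs_{\tau(i)}\ \text{ if }(\alpha_i,\theta\alpha_i)=0,\qquad\kappa_i=0\ \text{ if }\alpha_i\notin\Lambda .
\]
These are the usual conditions of Letzter and Kolb, except that $\vs_i=0$ is allowed. If $\frk$ is semisimple, they amount to $\kappa=0$ and $\vs_i=\vs_{\tau(i)}$ for all $i$. An irreducible Hermitian pair has one more free parameter \cite{Le03}.

For $(\vs,\kappa)\in\clP$, let $\Ui=\Ui_{\vs,\kappa}$ be the right coideal subalgebra generated by $\U_\bullet$, the $K_\beta$ with $\theta\beta=\beta$, and
\[
B_i:=F_i+\vs_i\Et_{\tau(i)}K_i^{-1}+\kappa_iK_i^{-1}\qquad(i\in I_\circ).
\]
A linear form $f$ on a $\U$-module is \emph{invariant} if $f(bv)=\epsilon(b)f(v)$ for all $b\in\Ui$. Set
\[
\Sigma=\Sigma(\vs,\kappa):=\{\gamma_i\mid\vs_i\ne0\}\cup\{\alpha_i\mid\kappa_i\ne0\}\subset\Lambda .
\]

\begin{prop}\label{exist}
For each $\eta\in\Gamma$, there is a unique invariant form $\phi_\eta$ on $V(\eta)$ with $\phi_\eta(v_\eta)=1$. The functions $u\mapsto\phi_\eta(uv)$, for $\eta\in\Gamma$ and $v\in V(\eta)$, span an untwisted spherical subalgebra $A_{\vs,\kappa}\subset\clO$ with weight monoid $\Gamma$. It is graded by $\Lambda/\Z\Sigma$, with the component $A_\eta$ in degree $\eta$.
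\end{prop}
\begin{proof}
An invariant form $f$ on any $V(\eta)$ satisfies $fF_k=0$ for $k\in I_\bullet$, and
\begin{equation}\label{rec}
fF_i=\kappa_if(1-K_i^{-1})-\vs_if\Et_{\tau(i)}K_i^{-1}\qquad(i\in I_\circ).
\end{equation}
By induction on the depth, $f$ is determined by $f(v_\eta)$ and vanishes in all depths outside $\N\Sigma$ (compare \cite[Subsection 6.2]{Wa}).

A nonzero invariant form exists if and only if the images of the operators $b-\epsilon(b)$, where $b$ runs through a finite set of generators of $\Ui$, do not span $V(\eta)$. In an integral basis, this is the vanishing of certain polynomials in $q^{\pm1},\vs,\kappa$. Letzter's quantum Cartan--Helgason theorem \cite{Le00}, \cite[Section 3]{Le03} gives such a form when $\eta\in\Gamma$, $q$ is an indeterminate, and the parameters lie in a Zariski dense set. (She uses left coideals and invariant vectors; one passes to our setting by the antipode and duality.) Hence the polynomials vanish identically.

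The invariant forms on all the $V(\eta)$ define a multiplicity-free submodule of $\clO$. It is a subalgebra, because $\Ui$ is a right coideal. Evaluation at $1\in\U$ is a character that is nonzero on its highest weight vectors, so these have nonzero products and commute. Suppose that $A_\zeta$ occurs in $A_\eta A_\nu$. Write $p_\zeta$ as a sum of products of weight vectors of $A_\eta$ and $A_\nu$, and evaluate at $1$. This shows that $\eta+\nu-\zeta\in\N\Sigma$, and the remaining assertions follow.
\end{proof}

\begin{rem}\label{full}
Suppose that $\kappa=0$ and all $\vs_i\ne0$. Then no $V(\eta)$ with $\eta\notin\Gamma$ has a nonzero invariant form $f$, so $A_{\vs,0}$ is the whole algebra of invariants. Indeed, $f(v_\eta)\neq0$ forces $\theta\eta=-\eta$. Suppose that $\theta\alpha_i=-\alpha_i$ and that $n=2(\eta,\alpha_i)/(\alpha_i,\alpha_i)$ is odd. Then \eqref{rec} makes $f(F_i^{n+1}v_\eta)=0$ a nonzero multiple of $f(v_\eta)$, which is absurd. Now apply (S4).
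\end{rem}

Let $c$ be a normalized $2$-cocycle on $\Lambda/\Z\Sigma$ with values in $\C^\times$. The \emph{twist} $A_{\vs,\kappa}^c$ is the module $A_{\vs,\kappa}$ with the product $a\cdot b:=c(\eta,\nu)ab$ for $a\in A_\eta$, $b\in A_\nu$. It is a spherical algebra with $\omega(\eta,\nu)=c(\eta,\nu)/c(\nu,\eta)$. Recall that this formula is a bijection from the second cohomology of a finitely generated abelian group onto its alternating bicharacters.

The torus $H:=\Hom(\Lambda,\C^\times)$ acts on $\clP$: an element $z$ multiplies $\vs_i$ by $z(\gamma_i)$ and $\kappa_i$ by $z(\alpha_i)$. Extend $z$ to $X$, and let it act on weight spaces. Composing invariant forms with this action shows that parameters in the same $H$-orbit give isomorphic algebras.

\section{The limit along highest weight vectors}\label{sec:limit}
In this section, $A$ is a spherical algebra with an arbitrary weight monoid $\Gamma$.

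\subsection{Splitting off the highest weight vectors}
\begin{prop}\label{phi}
There is a unique weight-preserving homomorphism of $R$-bimodules $\phi:A\to\clT$ that extends the inclusion $R\subset\clT$. It is an algebra homomorphism.
\end{prop}
\begin{proof}
Consider the Ore localization $M:=\clT\otimes_RA$. Its weight space $M(\mu)$ is the inductive limit of the spaces $A(\mu+\nu)$, $\nu\in\Gamma$, under left multiplication by highest weight vectors. Filter $A$ by the height of the depth. This is a filtration by $R$-bimodules, and each layer is a finite direct sum of bimodules indexed by depths $\beta$. Since localization is exact, $M$ inherits such a filtration, and its bottom step is $\clT$.

The operators $\sigma_\nu(x):=p_\nu^{-1}xp_\nu$ ($\nu\in\Gamma$) commute with each other and preserve the filtration of $M(\mu)$. By Lemma \ref{comm}, $\sigma_\nu$ acts on the layer of depth $\beta$ by the scalar
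\[
q^{-(\beta,\nu)}\omega(\mu+\beta,\nu).
\]
Here $\mu+\beta\in\Lambda$ if the layer is nonzero. Therefore, $M(\mu)$ is the direct sum of joint generalized eigenspaces. If $\mu\in\Lambda$, Lemma \ref{key} shows that the eigenvalues of the layer $\beta=0$ occur in no other layer. So $\clT(\mu)$ is one of these eigenspaces. Let $\phi$ be the projection onto it along the others, and let $\phi=0$ on $M(\mu)$ for $\mu\notin\Lambda$.

Left multiplication by a homogeneous unit of $\clT$ commutes with $\sigma_\nu$ up to a scalar, so it permutes the eigenspaces. Thus $\phi$ is left $\clT$-linear. It commutes with the $\sigma_\nu$, and hence it is right $R$-linear. Conversely, any map as in the statement extends to $M$ and commutes with the $\sigma_\nu$, so it is this projection.

Suppose that $z(a,b):=\phi(ab)-\phi(a)\phi(b)$ is nonzero for some $a\in A_\eta$ and $b\in A_{\eta'}$ of depths $\beta$ and $\beta'$. Choose them so that $\gamma:=\beta+\beta'$ has minimal height. Since $0\ne z(a,b)\in\clT(\eta+\eta'-\gamma)$, we have $\gamma\in\Lambda$. Also,
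\[
z(p_\nu a,b)=p_\nu z(a,b),\quad z(ap_\nu,b)=z(a,p_\nu b),\quad z(a,bp_\nu)=z(a,b)p_\nu .
\]
Applying Lemma \ref{comm} twice and using minimality, we obtain
\[
p_\nu z(a,b)=q^{(\gamma,\nu)}\omega(\nu,\eta+\eta')\,z(a,b)p_\nu .
\]
On the other hand, $p_\nu z(a,b)=\omega(\nu,\eta+\eta'-\gamma)z(a,b)p_\nu$ in $\clT$. Lemma \ref{key} gives $\gamma=0$. Then $a,b\in R$ and $z(a,b)=0$, a contradiction.
\end{proof}

\subsection{Derivations}
We let a character $\chi$ of $\Lambda$ act on $\clT(\mu)$ by $\chi(\mu)$. A \emph{derivation of degree $\delta\in X$ and type $\chi$} is a linear map $D:A\to\clT$ such that $D(A(\mu))\subset\clT(\mu+\delta)$ and
\[
D(ab)=\phi(a)D(b)+D(a)\,\chi(\phi(b)).
\]
For example, $\phi F_i$ and $\phi E_iK_i^{-1}$ are derivations of type $\chi_i(\nu):=q^{-(\alpha_i,\nu)}$. If $t\in\clT$ is homogeneous, then $a\mapsto\phi(a)t-t\chi(\phi(a))$ is a derivation of type $\chi$. For a derivation $D$, the map $a\mapsto D(a)t$ is again a derivation, possibly of another type.

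Suppose that $D\ne0$ and $D(R)=0$. A \emph{leading depth} of $D$ is a depth $\beta$ of minimal height in which $D$ is nonzero. Let $x\in A_\eta$ have depth $\beta$, with $D(x)\ne0$. We have $D(p_\nu x)=p_\nu D(x)$ and $D(xp_\nu)=\chi(\nu)D(x)p_\nu$, so Lemma \ref{comm} gives
\begin{equation}\label{lead}
p_\nu D(x)=q^{(\beta,\nu)}\omega(\nu,\eta)\chi(\nu)\,D(x)p_\nu .
\end{equation}
Since $D(x)\in\clT(\eta-\beta+\delta)$, it follows that
\begin{equation}\label{type}
\beta-\delta\in\Lambda,\qquad\chi(\nu)=q^{-(\beta,\nu)}\omega(\beta-\delta,\nu)\quad(\nu\in\Lambda).
\end{equation}

\begin{lem}\label{black}
We have $\phi u=\epsilon(u)\phi$ for all $u\in\U_\bullet$. Consequently, if $D$ is a derivation and $u\in\U_\bullet$ is homogeneous, then $Du$ is a derivation of the same type.
\end{lem}
\begin{proof}
Let $k\in I_\bullet$. Clearly $\phi K_k=\phi$. The derivations $\phi F_k$ and $\phi E_kK_k^{-1}$ kill $R$, and have type $1$ and degree $\delta=\mp\alpha_k$. If one of them had a leading depth $\beta$, then \eqref{type} and Lemma \ref{key} would give $\beta=\delta$. This contradicts Lemma \ref{levelone}(1).
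\end{proof}

\begin{lem}\label{leadlevel}
Let $D$ be a nonzero derivation with $D(R)=0$. Every leading depth $\beta$ of $D$ lies in $\alpha_j+Q_\bullet^+$ for some $j\in I_\circ$.
\end{lem}
\begin{proof}
We use induction on the height of $\beta$. There are $k\in I$ and $x\in A_\eta$ of depth $\beta-\alpha_k$ with $D(F_kx)\ne0$. If $\beta=\alpha_k$, then $k\in I_\circ$ and we are done.

Otherwise, $D$ kills both $x$ and $F_kp_\nu$, whose depths have smaller height than $\beta$. Hence it kills their products, and we get
\[
D(F_k(p_\nu x))=p_\nu D(F_kx),\qquad D(F_k(xp_\nu))=q^{-(\alpha_k,\nu)}\chi(\nu)D(F_kx)p_\nu .
\]
Lemma \ref{comm}, applied to $x$, now gives
\[
p_\nu D(F_kx)=q^{(\beta-2\alpha_k,\nu)}\omega(\nu,\eta)\chi(\nu)\,D(F_kx)p_\nu .
\]
Comparing with \eqref{lead} for $F_kx$, we find that $q^{2(\alpha_k,\nu)}=1$ for all $\nu\in\Gamma$. Thus $k\in I_\bullet$. By Lemma \ref{black}, $DF_k$ is a derivation. It kills $R$ and has leading depth $\beta-\alpha_k$, so the induction hypothesis applies.
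\end{proof}

\begin{theo}\label{structure}
Let $i\in I_\circ$. There are $t_i\in\clT(-\alpha_i)$ and $J_i\subset I_\circ$ such that
\begin{equation}\label{general}
\phi(F_ia)=\phi(a)t_i-t_i\phi(K_i^{-1}a)+\sum_{j\in J_i}\phi(E_jK_j^{-1}u_{ij}a)\,s_{ij}\qquad(a\in A).
\end{equation}
Here $u_{ij}\in\U_\bullet^+$ is homogeneous, $\gamma_{ij}:=\alpha_i+\alpha_j+\wt(u_{ij})$ lies in $\Lambda$, and $s_{ij}\in\clT(-\gamma_{ij})$. Moreover, the following hold.
\begin{enumerate}
\item The $j$-th summand is nonzero in depth $\gamma_{ij}-\alpha_i$ on every $A_\eta$ with $(\alpha_j,\eta)\ne0$.
\item We have $\omega(\gamma_{ij},\nu)=q^{(\alpha_j-\alpha_i,\nu)}$ for all $\nu\in\Lambda$.
\item If $t_i\ne0$, then $\omega(\alpha_i,\nu)=1$ for all $\nu\in\Gamma$ orthogonal to $\alpha_i$.
\end{enumerate}
\end{theo}
\begin{proof}
We first choose $t_i$. If $\alpha_i\notin\Lambda$, then $\phi F_i$ kills $R$, and we take $t_i=0$. Otherwise, fix $0\ne t\in\clT(-\alpha_i)$ and write $\phi(F_ip_\nu)=g(\nu)p_\nu t$. The derivation rule gives
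\[
g(\nu+\nu')=g(\nu')+g(\nu)\chi'(\nu'),\qquad\chi'(\nu):=q^{-(\alpha_i,\nu)}\omega(\nu,\alpha_i).
\]
We have $\chi'\ne1$ by Lemma \ref{key}. The left side is symmetric in $\nu$ and $\nu'$, so $g=\kappa(1-\chi')$ for some $\kappa\in\C$. Take $t_i:=\kappa t$. Assertion (3) holds because $F_ip_\nu=0$ when $(\alpha_i,\nu)=0$. In both cases,
\[
D(a):=\phi(F_ia)-\phi(a)t_i+t_i\phi(K_i^{-1}a)
\]
is a derivation of degree $-\alpha_i$ and type $\chi_i$ that kills $R$.

Suppose that $D\ne0$, and let $\beta\in\alpha_j+Q_\bullet^+$ be a leading depth (Lemma \ref{leadlevel}). Take any $\eta\in\Gamma$ with $(\alpha_j,\eta)\ne0$, and let $\eta'\in\Gamma$. By Lemmas \ref{comm} and \ref{levelone}(2), for every $x\in A_{\eta'}$ of depth $\beta$ there is $y\in A_\eta$ of depth $\beta$ such that $p_\eta x\equiv p_{\eta'}y$ modulo smaller depths. Hence a left $R$-linear map $A\to\clT$ which vanishes in depths $<\beta$ is determined in depth $\beta$ by its restriction to $A_\eta$. In particular, $D$ is nonzero in depth $\beta$ on $A_\eta$.

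By Lemma \ref{levelone}(2), we can choose $u\in\U_\bullet^+$ of weight $\beta-\alpha_j$ and $s\in\clT(-\alpha_i-\beta)$ such that
\[
D'(a):=\phi(E_jK_j^{-1}ua)\,s
\]
agrees with $D$ in depth $\beta$ on $A_\eta$. By Lemma \ref{black}, $D'$ is a derivation. It kills $R$, and it vanishes in all depths that are not $\ge\beta$. So it agrees with $D$ in depth $\beta$ on all of $A$. The two derivations have the same degree and a common leading depth, and therefore the same type by \eqref{type}. Formula \eqref{type} also gives (2).

We now repeat the argument with the derivation $D-D'$. A depth that has been removed does not reappear. For each $j$, at most one $\beta\in\alpha_j+Q_\bullet^+$ satisfies $\beta+\alpha_i\in\Lambda$, because $\Lambda\cap Q_\bullet=0$. So the process stops, and each $j$ is used at most once.
\end{proof}

\begin{cor}\label{determined}
A spherical algebra is determined up to isomorphism by the graded algebra $R$ and the elements $t_i,u_{ij},s_{ij}$.
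\end{cor}
\begin{proof}
These data determine $\phi$ on each $A_\eta$, by \eqref{general}, Lemma \ref{black} and induction on the depth. The map $a\mapsto(u\mapsto\phi(ua))$ is a homomorphism of module algebras $A\to\clO\otimes\clT$. It is injective, since its kernel is a submodule containing no $p_\eta$.
\end{proof}

\section{Classification}\label{sec:class}
From now on, $\Gamma$ is the monoid of a symmetric pair, as in Subsection \ref{satake}.

\subsection{Statements}
\begin{prop}\label{symform}
Let $A$ be a spherical algebra with weight monoid $\Gamma$. For each $i\in I_\circ$, there are unique elements $s_i\in\clT(-\gamma_i)$ and $t_i\in\clT(-\alpha_i)$, central in $\clT$, such that
\begin{equation}\label{sym}
\phi(F_ia)+\phi(\Et_{\tau(i)}K_i^{-1}a)\,s_i+\phi(K_i^{-1}a)\,t_i=\phi(a)\,t_i\qquad(a\in A).
\end{equation}
If $(\alpha_i,\theta\alpha_i)=0$, then $s_i=s_{\tau(i)}$.
\end{prop}

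The proof is given in Subsection \ref{proofsym}.

\begin{theo}\label{main}
Every spherical algebra with weight monoid $\Gamma$ is isomorphic to $A^c_{\vs,\kappa}$, for some $(\vs,\kappa)\in\clP$ and some $2$-cocycle $c$ on $\Lambda/\Z\Sigma(\vs,\kappa)$. We have $A^c_{\vs,\kappa}\simeq A^{c'}_{\vs',\kappa'}$ if and only if $(\vs,\kappa)$ and $(\vs',\kappa')$ lie in the same $H$-orbit and $c,c'$ are cohomologous.
\end{theo}
\begin{proof}
Let $A$ be such an algebra, and set $\Sigma:=\{\gamma_i\mid s_i\ne0\}\cup\{\alpha_i\mid t_i\ne0\}$. By \eqref{sym} and Lemma \ref{black}, $\phi$ vanishes in all depths outside $\N\Sigma$. As in the proof of Proposition \ref{exist}, it follows that $A$ is graded by $\Lambda/\Z\Sigma$, with $A_\eta$ in degree $\eta$. The map $\phi$ respects this grading.

Since the $s_i$ and $t_i$ are central, $\omega$ factors through $\Lambda/\Z\Sigma$. Choose a normalized cocycle $c$ on this group with commutator $\omega$, and twist both $A$ and $\clT$ by $c^{-1}$. Then $\phi$ remains multiplicative, and \eqref{sym} still holds. So we may assume that $A$ is untwisted.

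Now $\clT$ is isomorphic to the group algebra of $\Lambda$. Choose a character $\clT\to\C$, and let $\phi_1:A\to\C$ be its composite with $\phi$. Let $\vs_i$ and $\kappa_i$ be its values at $s_i$ and $t_i$. Then $(\vs,\kappa)\in\clP$, and \eqref{sym} reads $\phi_1B_i=\epsilon(B_i)\phi_1$. Together with Lemma \ref{black} and the fact that $\phi$ is supported on weights in $\Lambda$, this shows that $\phi_1$ is invariant. It is nonzero on each $p_\eta$. By Proposition \ref{exist}, the homomorphism
\[
A\to\clO,\qquad a\mapsto(u\mapsto\phi_1(ua))
\]
is an isomorphism onto $A_{\vs,\kappa}$.

The ``if'' part of the second assertion was noted in Section \ref{sec:qsp}. For the converse, let $A=A^c_{\vs,\kappa}$. Its torus $\clT$ is the $c$-twisted group algebra of $\Lambda$, with standard basis $e^\mu$. By the uniqueness in Proposition \ref{phi}, we have $\phi(f)=f(1)e^\mu$ for $f\in A(\mu)$. Hence $s_i=\vs_ie^{-\gamma_i}$ and $t_i=\kappa_ie^{-\alpha_i}$.

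An isomorphism $A^c_{\vs,\kappa}\to A^{c'}_{\vs',\kappa'}$ preserves $\omega$. It induces a graded isomorphism of tori that is compatible with the maps $\phi$, and therefore with the $s_i$ and $t_i$. So the two sets $\Sigma$ agree, and $c,c'$ are cohomologous. The isomorphism of tori rescales the $e^\mu$, $\mu\in\Z\Sigma$, by a character of $\Z\Sigma$. This character extends to an element of $H$ relating the two parameters.
\end{proof}

\begin{ex}
For $\g=\mathfrak{sl}_2$ and $\Gamma=\N\alpha$, we have $\clP=\C^2$, and $H=\C^\times$ acts with weights $(2,1)$. The origin gives the quantum cone. The other orbits form the projective line of Podle\'s spheres. The standard sphere is the point $\vs=0$, so vanishing parameters cannot be omitted.
\end{ex}

\subsection{Consequences}
We call a module algebra \emph{simple} if its only $\U$-stable ideals are $0$ and itself. Let $N$ be the order of the finite group $\Lambda/\sum_i\Z\gamma_i$.

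\begin{cor}\label{simple}
Let $A$ be a simple spherical algebra with weight monoid $\Gamma$. Then $\omega^N=1$. If $\frk$ is semisimple, then $A$ is a twist, by a cocycle on $\Lambda/\sum_i\Z\gamma_i$, of $A_{\vs,0}$ with all $\vs_i\ne0$. The isomorphism class of this $A_{\vs,0}$ is independent of $\vs$.
\end{cor}
\begin{proof}
Write $A=A^c_{\vs,\kappa}$. Suppose that $\vs_i=\vs_{\tau(i)}=\kappa_i=0$ for some $i$. The coefficient of $\alpha_i$ is a linear form that vanishes on $\Sigma$, and is nonnegative and not identically zero on $\Gamma$. The sum of the $A_\eta$ on which it is positive is then a proper nonzero $\U$-stable ideal. Hence this case does not occur.

If $\kappa_i\ne0$, then $\gamma_i=2\alpha_i$. So $\Z\Sigma$ contains every $\gamma_i$, which gives $\omega^N=1$. When $\frk$ is semisimple, all $\vs_i$ are nonzero, and such parameters form one $H$-orbit by (S2).
\end{proof}

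\begin{ex}
For the diagonal pair $(\g'\oplus\g',\g')$, the algebra $A_{\vs,0}$ is the quantum coordinate ring of $G'$. The twists in the corollary are classified by $H^2(X'/Q',\C^\times)$. This is the group that appears in \cite{NT12}.
\end{ex}

Assume now that $q>0$ and $q\ne1$. Then $\U$ is a Hopf $*$-algebra with $K_\beta^*=K_\beta$ and $E_i^*=F_iK_i$, and each $V(\eta)$ is a unitary module. Let $A$ be a multiplicity-free module algebra, and let $h:A\to\C$ be the projection onto $A_0=\C1$. We call $A$ \emph{unitary} if it is a $*$-algebra with $(ua)^*=S(u)^*a^*$ and $h(a^*a)>0$ for $a\ne0$. A unitary algebra is simple, because a stable ideal containing $a$ also contains $h(a^*a)$.

\begin{prop}\label{star}
Every unitary untwisted spherical algebra with weight monoid $\Gamma$ admits a $*$-homomorphism to $\C$.
\end{prop}

The proof is given in Subsection \ref{proofstar}.

We turn to the KZ equation. Let $\hbar\in\sqrt{-1}\,\mathbb{R}$ and $q=e^{\pi\sqrt{-1}\hbar}$. We use the following known results.
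\begin{enumerate}
\item[(K1)] The finite-dimensional unitary $\g$-modules, with the KZ associator, form a braided $C^*$-tensor category. For $\hbar\ne0$, it is unitarily braided equivalent to the category of finite-dimensional unitary $\U$-modules, by an equivalence that preserves highest weights \cite{NT11}. In both categories, the braiding sends $v_\eta\otimes v_\nu$ to a positive multiple of $v_\nu\otimes v_\eta$.
\item[(K2)] The finite-dimensional unitary $\frk$-modules form a module $C^*$-category over it. The action $\odot$ is the usual tensor product. The associator is the holonomy $\Psi_\hbar$ of the $2$-cyclotomic KZ equation, which is unitary and real analytic in $\hbar$, with $\Psi_0=1$ \cite{DNTY19}.
\item[(K3)] Let $m$ be a simple object of a module $C^*$-category. There is a module $*$-algebra $A$, with $h$ positive definite, such that $\Hom_\U(V,A)=\Hom(m\odot V,m)$. Its product is given by composition of morphisms, and it determines the module category generated by $m$ up to unitary equivalence. A coisometry $f:m\odot V\to m$ satisfies $\sum_kf(v_k)f(v_k)^*=1$ for an orthonormal basis $(v_k)$ of $V$ \cite{DY13}.
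\end{enumerate}
Fix a one-dimensional unitary $\frk$-module $m$, and let $\hbar\ne0$. Let $\clM_\hbar$ be the module category that $m$ generates in (K2), and let $A^\hbar$ be the algebra given by (K3). By (S5), $A^\hbar\simeq\bigoplus_{\eta\in\Gamma}V(\eta)$ as a module.

If $\frk$ is semisimple, one can choose nonzero $\vs_i$ for which $\Ui_{\vs,0}$ is a $*$-subalgebra \cite{Le00,DNTY19}. The \emph{Letzter--Kolb category} then consists of the direct summands of finite-dimensional unitary $\U$-modules restricted to $\Ui_{\vs,0}$. By Remark \ref{full}, the algebra attached to its trivial object is $A_{\vs,0}$.

\begin{theo}\label{KZ}
For every nonzero $\hbar\in\sqrt{-1}\,\mathbb{R}$, the algebra $A^\hbar$ is isomorphic to $A_{\vs,\kappa}$ for some $(\vs,\kappa)\in\clP$. If $\frk$ is semisimple, then $\clM_\hbar$ is unitarily equivalent to the Letzter--Kolb category as a module category.
\end{theo}
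\begin{proof}
For $\eta\in\Gamma$, fix a coisometry $f_\eta:m\odot V(\eta)\to m$ of $\frk$-modules. Restrict the product of $f_\eta$ and $f_\nu$ to $V(\eta+\nu)$, embedded isometrically in $V(\eta)\otimes V(\nu)$ by $v_{\eta+\nu}\mapsto v_\eta\otimes v_\nu$. The result is $c_\hbar(\eta,\nu)f_{\eta+\nu}$ for a scalar $c_\hbar(\eta,\nu)$, which is real analytic in $\hbar$ by (K2). Since $\C[G/G^\theta]$ is a commutative domain, we have $c_0(\eta,\nu)=c_0(\nu,\eta)\ne0$.

The algebra $A^\hbar$ is spherical if and only if all $c_\hbar(\eta,\nu)$ are nonzero. In that case $\omega(\eta,\nu)=c_\hbar(\eta,\nu)/c_\hbar(\nu,\eta)$, by the last sentence of (K1). So $A^\hbar$ is spherical for all $\hbar$ outside a countable set $Z$. For these $\hbar$, Corollary \ref{simple} gives $c_\hbar(\eta,\nu)^N=c_\hbar(\nu,\eta)^N$. By analyticity and the values at $0$, we conclude that $c_\hbar(\eta,\nu)=c_\hbar(\nu,\eta)$ for all $\hbar$.

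Let $\hbar\notin Z$. By Proposition \ref{star}, $A^\hbar$ has a $*$-character. By (K3), its composite with $f_\eta$ is a linear form $\ell_\eta$ of norm $1$ on the $\U$-module $V(\eta)$. Multiplicativity shows that $|c_\hbar(\eta,\nu)|$ is the norm of the restriction of $\ell_\eta\otimes\ell_\nu$ to $V(\eta+\nu)$.

Let $d(q)$ be the minimum of this norm over all pairs of linear forms of norm $1$ on $V(\eta)$ and $V(\nu)$. It is positive, because $\clO$ has no zero divisors. It is continuous in $q$, because the unitary modules depend continuously on $q$. The inequality $|c_\hbar(\eta,\nu)|\ge d(q)$ holds for a dense set of $\hbar$, and hence for every $\hbar\ne0$. Thus $A^\hbar$ is always spherical and untwisted, and Theorem \ref{main} gives the first assertion.

Suppose that $\frk$ is semisimple. By Corollary \ref{simple}, $A^\hbar$ is isomorphic to the algebra $A_{\vs,0}$ of the Letzter--Kolb category. By (K3), it remains to show that two unitary structures $*$ and $*'$ on $A_{\vs,0}$ coincide. The map $a\mapsto(a^*)^{*'}$ is an automorphism of the module algebra, so it acts on $A_\eta$ by $z(\eta)$ for some $z\in H$. Since $h(a^*a)$ and $h(a^{*'}a)$ are both positive, $z$ takes positive values. The automorphism preserves each $s_i\ne0$, so $z(\gamma_i)=1$. By (S2), $z$ has finite order, and therefore $z=1$.
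\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{symform}}\label{proofsym}
We start from Theorem \ref{structure}.

\subsubsection{The element $t_i$ is central}
Suppose that $t_i\ne0$. Then $\alpha_i\in\Lambda$, so $\theta\alpha_i=-\alpha_i$ and $\tau(i)=i$. By (S4), we have $\Lambda=\Z\alpha_i+(\Lambda\cap\alpha_i^\perp)$. An element of $\Lambda\cap\alpha_i^\perp$ becomes dominant after adding a large multiple of $\sum_{j\in I_\circ\setminus\{i\}}(\varpi_j+\varpi_{\tau(j)})$. Hence this group is generated by $\Gamma\cap\alpha_i^\perp$. Theorem \ref{structure}(3) now gives $\omega(\alpha_i,\cdot)=1$.

\subsubsection{The set $J_i$ is contained in $\{\tau(i)\}$}
Suppose that $j\in J_i$ and $j\ne\tau(i)$. The weight $\gamma:=\gamma_{ij}\in\Lambda$ is fixed by $\tau$. This forces $\tau(i)=i$, $\tau(j)=j$ and $i\ne j$. Also,
\[
\gamma=\tfrac12(1-\theta)\gamma=\tfrac12(\gamma_i+\gamma_j).
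\]
By (S3), both $(\gamma_i,\gamma_j)/(\gamma_i,\gamma_i)$ and $(\gamma_i,\gamma_j)/(\gamma_j,\gamma_j)$ are integers. Their product lies in $[0,1)$, since $\gamma_i$ and $\gamma_j$ are linearly independent. Therefore $2(\alpha_i,\gamma_j)=(\gamma_i,\gamma_j)=0$.

Let $C\subset I_\bullet\cup\{j\}$ be the support of $\gamma_j$. Every simple root with index in $(I_\bullet\cup\{i\})\setminus C$ is orthogonal to $\gamma_j$, so its vertex is not joined to $C$. Put $\nu:=2\varpi_j\in\Gamma$, and let $x\in A_\nu$ have depth $\gamma-\alpha_i\in\alpha_j+Q_\bullet^+$. Then $x$ is obtained from $p_\nu$ by applying the $F_k$ with $k\in C$. It follows that $F_ix=0$ and $K_ix=x$.

Evaluate \eqref{general} at $x$. The left side is zero. The two terms involving the central element $t_i$ cancel. The summands with index $j'\ne j$ vanish, because $\alpha_{j'}$ does not occur in the depth of $x$. So the $j$-th summand kills every such $x$, contrary to Theorem \ref{structure}(1).

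\subsubsection{The summand $j=\tau(i)$}
If $J_i$ is empty, take $s_i=0$. Otherwise, let $j=\tau(i)$. The difference $\gamma_{ij}-\gamma_i$ lies in $\Lambda\cap Q_\bullet=0$. By (S1) and Theorem \ref{structure}(2), we get $\omega(\gamma_i,\cdot)=1$, so $\clT(-\gamma_i)$ is central.

By Lemma \ref{black}, $\phi\circ\ad(u)(E_j)=\phi E_jS(u)$ for $u\in\U_\bullet$. The element $\ad(S^{-1}(u_{ij}))(E_j)$ has weight $\gamma_i-\alpha_i=w_\bullet\alpha_j$, so it is a multiple of $\Et_j$. Thus $\phi E_ju_{ij}$ is a multiple of $\phi\Et_j$. Since $\phi K_j^{-1}=\phi K_i^{-1}$ by (S1), we obtain \eqref{sym}.

The same computation and Lemma \ref{levelone}(2) show that $\phi\Et_j\ne0$ in every case. The element $t_i$ is determined by the values $\phi(F_ip_\nu)$, and then $s_i$ is determined by \eqref{sym}.

\subsubsection{The relation $s_i=s_{\tau(i)}$}
Suppose that $j:=\tau(i)\ne i$ and $(\alpha_i,\theta\alpha_i)=0$. Write $\gamma_i=\alpha_i+\alpha_j+\zeta$ with $\zeta\in Q_\bullet^+$. Then $w_\bullet\alpha_j=\alpha_j+\zeta$ and $w_\bullet\alpha_i=\alpha_i+\zeta$. The equation $(\alpha_i,\alpha_j+\zeta)=0$ gives $(\alpha_i,\alpha_j)=(\alpha_i,\zeta)=0$. As $w_\bullet$ preserves lengths, $\zeta=0$.

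Hence $F_iF_j=F_jF_i$, $\Et_i=E_i$ and $\Et_j=E_j$. Also, $t_i=t_j=0$, because $\alpha_i,\alpha_j\notin\Lambda$. Choose $\nu\in\Gamma$ with $(\alpha_i,\nu)=(\alpha_j,\nu)\ne0$. By \eqref{sym}, we have $\phi(F_iF_jp_\nu)=r\,p_\nu s_i$ and $\phi(F_jF_ip_\nu)=r\,p_\nu s_j$ with the same nonzero scalar $r$. Therefore $s_i=s_j$. \qed

\subsection{Proof of Proposition \ref{star}}\label{proofstar}
We use only two properties of the involution: it maps the weight $\mu$ part of $A_\eta$ to the weight $-\mu$ part of the dual component, and $h(a^*a)>0$ for $a\ne0$. Both pass to the opposite algebra, which is an untwisted spherical algebra over $\U^{\mathrm{cop}}\simeq U_{q^{-1}}(\g)$. So we may assume that $q>1$.

Let $\phi_1:A\to\C$ be a character as in the proof of Theorem \ref{main}. Normalize the $p_\eta$ by $\phi_1(p_\eta)=1$, so that $p_\eta p_\nu=p_{\eta+\nu}$. Fix $\nu\in\Gamma$ with $(\alpha_j,\nu)>0$ for all $j\in I_\circ$. For $a\in A(\mu)$, let $\psi_n(a)$ be the coefficient of $p_{n\nu+\mu}$ in $ap_{n\nu}$, or $0$ if $n\nu+\mu\notin\Gamma$.

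\subsubsection{The forms $\psi_n$ converge to $\phi_1$}
Let $a\in A_\eta$ have weight $\mu$. We use descending induction on $\mu$. Write
\[
ap_{n\nu}=\psi_n(a)p_{n\nu+\mu}+\sum_{\beta\ne0}x_{\beta,n},
\]
where $x_{\beta,n}\in A_{n\nu+\mu+\beta}$ has depth $\beta$. Only the finitely many $\beta\le\eta-\mu$ with $\mu+\beta\in\Lambda$ and $(\beta,\nu)\ge1$ occur. Since $\phi_1(ap_{n\nu})=\phi_1(a)$, it suffices to show that $\phi_1(x_{\beta,n})\to0$ for each such $\beta$. Put $\lambda_n:=n\nu+\mu+\beta$, which lies in $\Gamma$ for large $n$.

Choose $f_1,\dots,f_r\in\U^-_\beta$ such that the vectors $f_kv_{\lambda_n}$ form a basis of the depth $\beta$ space for all large $n$. Let $G_n$ be their Gram matrix, with $\|v_{\lambda_n}\|=1$. Under the isometric embedding $V(\lambda_{n+1})\subset V(\nu)\otimes V(\lambda_n)$, the vector $fv_{\lambda_{n+1}}$ is $v_\nu\otimes fv_{\lambda_n}$ plus a vector orthogonal to $v_\nu\otimes V(\lambda_n)$. Hence $G_{n+1}\ge G_n$, and the inverses $G_n^{-1}$ are bounded.

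Write $x_{\beta,n}=\sum_ky_{k,n}f_kp_{\lambda_n}$, and $f_k^*=K_\beta^{-1}u_k$ with $u_k\in\U^+_\beta$. Since $u_k(ap_{n\nu})=(u_ka)p_{n\nu}$, we have
\[
f_k^*x_{\beta,n}=q^{-(\beta,\lambda_n)}\psi_n(u_ka)\,p_{\lambda_n}.
\]
The numbers $\psi_n(u_ka)$ are bounded, by the induction hypothesis. Applying $G_n^{-1}$, we get $y_{k,n}=O(q^{-n})$.

It remains to check that $g_n(f):=\phi_1(fp_{\lambda_n})$ is bounded for each homogeneous $f\in\U^-$. Write $\Delta(f)=1\otimes f+\sum f'\otimes f''K_{\beta'}^{-1}$, with $f'\in\U^-_{\beta'}$ and $\beta'\ne0$. From $p_{\lambda_{n+1}}=p_\nu p_{\lambda_n}$, we obtain
\[
g_{n+1}(f)=g_n(f)+\sum\phi_1(f'p_\nu)\,q^{-(\beta',\lambda_n)}g_n(f'').
\]
Only the terms with $(\beta',\nu)\ge1$ are nonzero. By induction on the degree of $f$, the increments are $O(q^{-n})$, so $g_n(f)$ is bounded. This proves that $\psi_n(a)\to\phi_1(a)$.

\subsubsection{Construction of the $*$-character}
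Distinct components $A_\eta$ are orthogonal for the form $h(b^*a)$. Therefore, for $a\in A(0)$,
\[
\psi_n(a)=h(p_{n\nu}^*\,a\,p_{n\nu})/h(p_{n\nu}^*p_{n\nu}).
\]
Passing to the limit, we see that $\phi_1$ is hermitian on $A(0)$, and that $\phi_1(a^*a)\ge0$ for every weight vector $a$.

The weights $\mu$ with $\phi_1(A(\mu))\ne0$ form a monoid. Let $\Lambda'$ be its group of units. For $\mu\in\Lambda'$ and $a,b\in A(\mu)$, we have $\phi_1(a^*)\phi_1(b)=\overline{\phi_1(b^*)\phi_1(a)}$. Choosing $b$ with $\phi_1(b)\ne0$, we find a scalar $z(\mu)$ such that
\[
\phi_1(a^*)=z(\mu)\,\overline{\phi_1(a)}\qquad(a\in A(\mu)).
\]
It is nonzero because $-\mu\in\Lambda'$, and it is positive because $\phi_1(a^*a)\ge0$. Since $\phi_1$ is multiplicative, $z$ is a character of $\Lambda'$.

For $a\in A(\mu)$, define $\phi_2(a):=z(\mu)^{1/2}\phi_1(a)$ if $\mu\in\Lambda'$, and $\phi_2(a):=0$ otherwise. A sum of two elements of the monoid is a unit only if both are units, so $\phi_2$ is multiplicative. By construction, $\phi_2(a^*)=\overline{\phi_2(a)}$. \qed

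\end{document}
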